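\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\dH}{\,d\mathcal H^{n-1}}
\title[Relative isoperimetry in cubes of every dimension]{Relative isoperimetry in cubes of every dimension:\\ slabs minimize between volumes $7/20$ and $13/20$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that in every dimension the coordinate slabs are the only
relative isoperimetric sets of the unit cube at volumes $v$ with
$|v-1/2|\le0.15$. The previous dimension-free half-width was $0.0144$.
The largest possible one is $1/2-1/\pi=0.1816\ldots$, which is known to be
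attained in dimensions two and three. The main tool is a Gaussian
isoperimetric inequality with an improved constant for sets that are
polarized across all diagonals of the cube. We also transfer the result to
flat tori, and extend the three-dimensional profile formula to an open
family of non-orthogonal lattices.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A coordinate slab in the unit cube has relative perimeter one, whatever
its volume and whatever the dimension. In the square it is optimal exactly
at the volumes in $[1/\pi,1-1/\pi]$ \cite{BB}. Deng--Li--Liu \cite{DLL} and
OpenAI \cite{OpenAI} solved the three-dimensional problem and found the
same interval. The corresponding question in higher dimensions goes back to
\cite[Open Problem 10.1]{Brezis} and \cite{Glaudo}. Yu \cite{Yu}
conjectures that the interval never changes.

We classify the minimizers on more than four fifths of this interval,
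simultaneously in all dimensions.

\subsection{The unit cube and the principal result}
Let $Q_n=(0,1)^n$ and let $P(E)$ be the perimeter of $E$ relative to $Q_n$.
Sets are identified modulo null sets. Put
\[
 I_n(v)=\inf\{P(E):E\subset Q_n,\ |E|=v\},\qquad v_0=\frac7{20}.
\]
A \emph{slab} is a set $\{x_i<v\}$ or $\{x_i>1-v\}$. Let $j$ be the
piecewise affine function with $j(1-A)=j(A)$, $j=1$ on $[v_0,1-v_0]$, and
vertices
\begin{equation}\label{eq:j}
\begin{array}{c|ccccccc}
 A&0&0.02&0.05&0.10&0.15&0.25&0.35\\\hline
 j(A)&0&0.13&0.28&0.47&0.62&0.84&1.
\end{array}
\end{equation}
Its slopes there are $6.5,\,5,\,3.8,\,3,\,2.2,\,1.6$, so $j$ is concave.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $7/20\le v\le13/20$. Then $I_n(v)=1$, and every
minimizer of volume $v$ is a slab. Moreover $I_n\ge j$ on $[0,1]$.
\end{theorem}

For $n\ge2$ and $v<1/\pi$, a quarter-cylinder has perimeter
$\sqrt{\pi v}<1$. Hence the maximal interval on which $I_n=1$ is
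$[v_n,1-v_n]$, where
\[
 0.3183\ldots=1/\pi\le v_n\le0.35\qquad(n\ge2).
\]

Call $F\subset Q_n$ \emph{ordered} if $\chi_F$ is nonincreasing in each
coordinate and, for $i<k$ and almost every $x\in F$ with $x_i>x_k$, the
point obtained by exchanging $x_i$ and $x_k$ lies in $F$. Let $\varphi$
and $\Phi$ be the standard Gaussian density and distribution function, and
set
\[
 U=\varphi\circ\Phi^{-1},\qquad \lambda=2.85,\qquad J=\lambda U,\qquad
 H=\max J=\frac{\lambda}{\sqrt{2\pi}}=1.13698\ldots
\]
We write $\nu$ for the outer normal on the reduced boundary.

\begin{theorem}\label{thm:ordered}
For every $n\ge1$ and every ordered set $F\subset Q_n$,
\begin{equation}\label{eq:ordered}
 P_*(F):=\int_{\partial^*F\cap Q_n}\sqrt{1+(H^2-1)\nu_1^2}\dH\ \ge\ J(|F|).
\end{equation}
\end{theorem}

Equality holds for $\{x_1<1/2\}$. For arbitrary sets and without a weight,
the best inequality of this form is $P\ge\sqrt{2\pi}\,U$ \cite{BM}. Thus
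for ordered sets a weight on one coordinate raises the constant as much as
the same weight on all coordinates would.

\subsection{A consequence for flat tori}
Let $\Lambda\subset\R^n$ be a lattice with basis $b_1,\dots,b_n$, and let
$a_i$ be the distance from $b_i$ to the span of $b_1,\dots,b_{i-1}$. Denote
by $\mathcal I_T(V)$ the least perimeter at volume $V$ in $T=\R^n/\Lambda$.

\begin{corollary}\label{cor:tori}
\textup{(i)} If $a_n=\max_ia_i$ and $7/20\le V/|T|\le13/20$, then
$\mathcal I_T(V)=2a_1\cdots a_{n-1}$.

\textup{(ii)} If $n=3$, $a_1\le a_2\le a_3$ and $V\le|T|/2$, then
\[
 \mathcal I_T(V)=\min\{(36\pi)^{1/3}V^{2/3},\ 2\sqrt{\pi a_1V},\ 2a_1a_2\}.
\]
\end{corollary}

Part (ii) is deduced from \cite[Corollary 1.3]{DLL} by symmetrization. Its
point is that the basis need not be orthogonal; we claim nothing new for
rectangular three-tori. Some hypothesis on the lattice is to be expected,
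in view of the counterexample of Heller--Heller--Traizet \cite{HHT} for the
equilateral doubly periodic problem.

\subsection{Earlier results and the remaining range}
Hadwiger \cite{Hadwiger} showed that $I_n(1/2)=1$. Slabs minimize on a
neighbourhood of $1/2$ depending on $n$, by Acerbi--Fusco--Morini
\cite{AFM} and Glaudo \cite{Glaudo}. The closest result to ours is Yu's
theorem \cite{Yu} that slabs are the only minimizers for
$|v-1/2|\le9/625=0.0144$ in every dimension. It rests on quantitative
stability for the Gaussian isoperimetric inequality. Milman \cite{Milman}
showed that for $n\ge10$ neighbourhoods of faces do not minimize at all
volumes, so the full three-dimensional classification cannot hold in every
dimension.

The proof in \cite{DLL} depends on genus bounds and the Gauss--Bonnet
theorem. The proof of Theorem~\ref{thm:main} uses neither these nor the
three-dimensional result, and it does not need minimizers to be smooth.
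It does not reach the conjectured endpoint: the range $1/\pi\le v<7/20$
remains open for $n\ge4$. At $v=1/\pi$ we obtain $I_n(v)>0.949$.

\subsection{Reduction to one coordinate}
For a set $E$ of finite perimeter define
\[
 M_i(E)=\int_{\partial^*E\cap Q_n}\nu_i^2\dH,\qquad
 N_i(E)=\int_{\partial^*E\cap Q_n}|\nu_i|\dH .
\]
The proof has two halves. First, Theorem~\ref{thm:ordered} shows that an
ordered minimizer with volume in $[v_0,1-v_0]$ has $M_1>0.39$. We prove that
theorem by slicing in the \emph{last} coordinate, along which the sections
of an ordered set vary little. Second, a minimizer with some $M_i\ge0.39$ is
a slab. Here we slice in the direction $e_i$, along which minimality forces
the sections to vary a great deal.

Slicing, and the role of the chords of the profile of the sections, are
taken from Milman's treatment of slabs \cite{Milman}. The induction for
Theorem~\ref{thm:ordered} follows the pattern of Bobkov's tensorization
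\cite{Bobkov}. Compression and polarization are classical \cite{Ros,BS};
their combination is the shifting technique of extremal set theory
\cite{Frankl}. For monotone sets the $N_i$ are the geometric influences of
\cite{KMS}. Lemma~\ref{lem:ends} is a variational substitute for the flux
identity in \cite[Lemma 2.5]{DLL}.

\section{Variational reduction and ordering of the coordinates}
The family $\mathcal M_v$ of minimizers of volume $v$ is nonempty and compact
in $L^1$. For $n\ge2$ the profile $I_n$ is continuous, concave and
symmetric about $1/2$ \cite[Proposition 2.3]{Milman}, and clearly
$I_n\le I_{n-1}\le1$.

\subsection{Compression and polarization}
For $t\in(0,\infty)^n$ put
\[
 P_t(E)=\int_{\partial^*E\cap Q_n}\Bigl(\sum_it_i\nu_i^2\Bigr)^{1/2}\dH .
\]
Up to a constant factor, this is the relative perimeter of the image of $E$
in a rectangular box. We have $P_*=P_{(H^2,1,\dots,1)}$, and
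$M_i=2\partial_{t_i}P_t$ at $t=(1,\dots,1)$.

The compression $S_i$ replaces each fibre in direction $e_i$ by the interval
of the same length starting at $0$. It does not increase any $P_t$. This is
Steiner's inequality after reflection in $\{x_i=0\}$; see
\cite[Proposition 3.6]{Ros} and \cite[Proposition 3.4]{BCF}.

For $i<k$ let $\sigma$ exchange $x_i$ and $x_k$, let $D=Q_n\cap\{x_i<x_k\}$,
and define
\[
 R_{ik}E=\bigl((E\cup\sigma E)\cap D\bigr)\cup\bigl((E\cap\sigma E)\setminus D\bigr).
\]
If $t_i=t_k$, then $P_t(R_{ik}E)\le P_t(E)$. Indeed, the perimeter of
$R_{ik}E$ off the mirror is
\[
 P_t(E\cup\sigma E;D)+P_t(E\cap\sigma E;D)\le P_t(E;D)+P_t(\sigma E;D),
\]
and on the mirror the two traces of $\chi_E$ are only rearranged. Both
operations preserve volume. A set is ordered precisely when it is fixed by
all of them.

\begin{lemma}\label{lem:order}
The operations $S_i$ and $R_{ik}$ map $\mathcal M_v$ into itself. On
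$\mathcal M_v$, each $M_l$ is continuous and is preserved by $S_i$, while
$R_{ik}$ preserves $M_i+M_k$ and each $M_l$ with $l\ne i,k$. Every nonempty
closed subset of $\mathcal M_v$ that is invariant under all the operations
contains an ordered set.
\end{lemma}
\begin{proof}
Let $E\in\mathcal M_v$. The function $t\mapsto P_t(E)-P_t(S_iE)$ is
nonnegative and vanishes at $(1,\dots,1)$, so its gradient vanishes there.
The same argument on $\{t_i=t_k\}$ applies to $R_{ik}$. Since $P$ is constant
on $\mathcal M_v$, continuity of $M_l$ follows from Reshetnyak's theorem
\cite[Theorem 2.39]{AFP}. Finally, minimize $\int_E\sum_i(n+1-i)x_i\,dx$ on
the given compact subset. Any operation that changes $E$ strictly decreases
this integral, so a minimum point is ordered.
\end{proof}

Suppose $S_iF=F$. The measure $A_i(s)$ of the section $F\cap\{x_i=s\}$ is
then nonincreasing, and the image of $|\nu_i|\dH$ under $x_i$ is $-DA_i$. Set
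\[
 \alpha_i=A_i(1-),\qquad\beta_i=A_i(0+),\qquad\text{so that}\quad
 N_i=\beta_i-\alpha_i .
\]

\begin{lemma}\label{lem:traces}
If $F$ is ordered, then $\alpha_1\le\dots\le\alpha_n$ and
$\beta_1\ge\dots\ge\beta_n$. Almost every section $F\cap\{x_n=s\}$ is
ordered, and so is $F^*=\{x\in Q_n:(1,\dots,1)-x\notin F\}$.
\end{lemma}
\begin{proof}
For $i<k$, the exchange $\sigma$ maps $F\cap\{x_k<s<x_i\}$ into
$F\cap\{x_i<s<x_k\}$. Thus $\int_0^sA_i\ge\int_0^sA_k$, with equality at
$s=1$. Letting $s\to0$ and $s\to1$ gives the inequalities. The other
assertions follow from the definition and Fubini's theorem.
\end{proof}

\subsection{Coordinate sections and end layers}
Put $f(z)=\sqrt{(1-z^2)_+}$. The \emph{chord} of a function $g$ over
$[\alpha,\beta]$ is the affine function that agrees with $g$ at $\alpha$ and
$\beta$. In this subsection $g$ is continuous on $[0,1]$ and positive on
$(0,1)$, and $n\ge2$.

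\begin{lemma}\label{lem:slice}
Let $S_iF=F$, $|F|=v$ and $t_i=1$. Suppose that for almost every $s$ the
section $F\cap\{x_i=s\}$ has perimeter at least $g(A_i(s))$, computed with the
weights $t_k$, $k\ne i$. If $\ell$ is affine and $0\le\ell\le g$ on
$[\alpha_i,\beta_i]$, then
\begin{equation}\label{eq:slice}
 P_t(F)\ge\ell(v)+\int_{\alpha_i}^{\beta_i}f(\ell/g)\,dA .
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi(s)=(\ell/g)(A_i(s))$, except that $\psi(s)=0$ if $A_i$ jumps at $s$
or $g(A_i(s))=0$. By Cauchy--Schwarz,
\[
 \Bigl(\sum_kt_k\nu_k^2\Bigr)^{1/2}\ge
 \psi(x_i)\Bigl(\sum_{k\ne i}t_k\nu_k^2\Bigr)^{1/2}+f(\psi(x_i))\,|\nu_i| .
\]
By the slicing formula for reduced boundaries \cite[Theorem 18.11]{Maggi},
the first term integrates to at least $\int_0^1\ell(A_i(s))\,ds=\ell(v)$. The
second integrates to $\int f(\psi)\,d(-DA_i)$. The map $A_i$ carries the
diffuse part of $-DA_i$ to Lebesgue measure on $[\alpha_i,\beta_i]$ with the
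jump intervals removed. At a jump $f(\psi)=1\ge f(\ell/g)$.
\end{proof}

\begin{lemma}\label{lem:ends}
Let $0<v<1$, $E\in\mathcal M_v$, $S_iE=E$ and $P=P(E)$. Then
\begin{equation}\label{eq:one-end}
 M_i\le P-v\,I_n'(v+).
\end{equation}
If $M_i>0$, then $\alpha_i<v<\beta_i$, and for $g\le I_{n-1}$ the chord $\ell$
of $g$ over $[\alpha_i,\beta_i]$ satisfies
\begin{equation}\label{eq:two-ends}
 \ell(v)\le P-M_i .
\end{equation}
\end{lemma}
\begin{proof}
If $M_i=0$, \eqref{eq:one-end} follows from concavity. Otherwise $A_i$ is not
constant, so $\alpha_i<v<\beta_i$. Fix $\theta\in[0,1]$. Delete the layers
$\{x_i<\theta\varepsilon\}$ and $\{x_i>1-(1-\theta)\varepsilon\}$, and stretch
what remains by $\mu=1/(1-\varepsilon)$ in direction $e_i$. This gives a set
$E'\subset Q_n$. Stretching multiplies the area element by
\[
 \bigl(\nu_i^2+\mu^2(1-\nu_i^2)\bigr)^{1/2}\le1+\tfrac12(\mu^2-1)(1-\nu_i^2).
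\]
The perimeter in a deleted layer is at least the integral of $g(A_i)$ across
it. Hence
\begin{align*}
 |E'|&=v+\varepsilon\bigl[v-\theta\beta_i-(1-\theta)\alpha_i\bigr]+o(\varepsilon),\\
 I_n(|E'|)\le P(E')&\le P+\varepsilon\bigl[P-M_i-\theta g(\beta_i)-(1-\theta)g(\alpha_i)\bigr]+o(\varepsilon).
\end{align*}
Choose $\theta$ so that the first bracket vanishes. Since $I_n$ is Lipschitz
near $v$, we obtain \eqref{eq:two-ends}. The choice $\theta=0$, $g=I_n$ gives
$(v-\alpha_i)I_n'(v+)\le P-M_i-I_n(\alpha_i)$. Concavity gives
$I_n(\alpha_i)\ge\alpha_iI_n'(v+)$, and \eqref{eq:one-end} follows.
\end{proof}

\section{A Gaussian inequality for ordered sets}

\subsection{Chords of the Gaussian profile}
For $h\ge0$ define the convex function
\[
 K(h)=\max_{0\le A\le1}\,(U(A)-hA)=\varphi(h)-h\Phi(-h).
\]
In the next two lemmas $\ell(A)=c+hA$ is the chord of $U$ over
$[\alpha,\beta]$, with $\alpha<\beta$ and $h\ge0$. Thus $0\le c<K(h)$ and
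$\{\ell<U\}=(\alpha,\beta)$.

\begin{lemma}\label{lem:gauss}
If $h\ge0.9$ or $c\ge\frac12K(2h)$, then
\begin{equation}\label{eq:gauss}
 \int_\alpha^\beta f(\ell/U)\,dA\ge\lambda\,(K(h)-c)=\lambda\max(U-\ell).
\end{equation}
\end{lemma}
\begin{proof}
Let $C(m)=\max_A(mU(A)-hA)$. For $m>0$ we have $C(m)=mK(h/m)$ and
$C'(m)=\varphi(h/m)$. Hence $c=C(m_0)$ for a unique $m_0\in[0,1)$.

Fix $m\in(0,1)$ and put
\[
 \psi(y)=\frac{C(m)+h\Phi(y)}{\varphi(y)},\qquad
 T(m)=\int_{\{\psi<1\}}\frac{\psi}{\sqrt{1-\psi^2}}\,dy .
\]
Then $\psi'=h+y\psi$, so $\psi''=\psi>0$ at every critical point. Also
$\min\psi=m$ and $\psi\to\infty$ at $\pm\infty$. Therefore $\{\psi<1\}$ is a
bounded interval on which $\psi$ decreases from $1$ to $m$ and then increases
to $1$. Integration by parts on this interval gives
\[
 \int\sqrt{1-\psi^2}\,dy=\int\frac{y\psi\,\psi'}{\sqrt{1-\psi^2}}\,dy
 =\int\frac{(\psi'-h)\psi'}{\sqrt{1-\psi^2}}\,dy
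 =\int\frac{\psi'^2}{\sqrt{1-\psi^2}}\,dy .
\]
Since $(1/m-m)\psi=(1-\psi^2)+(\psi-m)(\psi+1/m)$, it follows that
\begin{align*}
 \Bigl(\frac1m-m\Bigr)T(m)
 &=\int\frac{\psi'^2+(\psi-m)(\psi+1/m)}{\sqrt{1-\psi^2}}\,dy\\
 &\ge4\int_m^1\sqrt{\frac{z-m}{1-z}}\,\sqrt{\frac{z+1/m}{1+z}}\,dz
 \ge2\pi(1-m)\sqrt{\frac{1+m}{2m}} .
\end{align*}
We used the arithmetic--geometric mean inequality on both monotone branches,
and then bounded the second root by its value at $z=1$. Thus
\begin{equation}\label{eq:period}
 T(m)\ge\pi\sqrt{\frac{2m}{1+m}} .
\end{equation}

Write $f(\ell/U)$ as the integral of its derivative with respect to the
intercept $c$, and substitute $A=\Phi(y)$. Tonelli's theorem gives
\[
 \int_\alpha^\beta f(\ell/U)\,dA=\int_{m_0}^1T(m)\varphi(h/m)\,dm,\qquad
 K(h)-c=\int_{m_0}^1\varphi(h/m)\,dm .
\]
Let $\bar z$ be the mean of $m^{-2}$ for the density proportional to
$\varphi(h/m)$ on $[m_0,1]$. The function $z\mapsto(1+\sqrt z)^{-1/2}$ is
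convex. By \eqref{eq:period} and Jensen's inequality, the quotient of the two
integrals is at least $\pi\sqrt{2/(1+\sqrt{\bar z})}$.

Multiplying a density by a nondecreasing function cannot increase the mean of
$m^{-2}$. If $c\ge\frac12K(2h)$, then $m_0\ge1/2$, and comparison with the
uniform density on $[1/2,1]$ gives $\bar z\le2$. If $h\ge0.9$, comparison
with $\varphi(0.9/m)$ on $(0,1]$ gives
\[
 \bar z\le\frac{\Phi(-0.9)}{0.9\,K(0.9)}<\frac{0.18407}{0.9\cdot0.10043}<2.04 .
\]
Finally $\pi\sqrt{2/(1+\sqrt{2.04})}>2.851>\lambda$.
\end{proof}

\begin{lemma}\label{lem:rest}
If $h<0.9$, $c<\frac12K(2h)$ and $N=\beta-\alpha<0.63$, then $N\ge0.41$ and
$\alpha\le0.09N^2$.
\end{lemma}
\begin{proof}
We have $\ell(A)<L_h(A):=\frac12K(2h)+hA$. This function is convex in $h$, so
on an interval of slopes it is largest at an endpoint. At
$h=0,\,0.3,\,0.45,\,0.6,\,0.9$ the values of $\frac12K(2h)$ are less than
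$0.1995,\,0.0844,\,0.0503,\,0.0281,\,0.0072$. This gives the following bounds.
\[
\begin{array}{c|ccc|ccc}
 h&p&L_h(p)<&U(p)>&q&L_h(q)<&U(q)>\\\hline
 {[0,0.3]}&0.12&0.1995&0.2000&0.75&0.3094&0.3177\\
 {[0.3,0.45]}&0.05&0.0994&0.1031&0.68&0.3563&0.3575\\
 {[0.45,0.6]}&0.028&0.0629&0.0642&0.59&0.3821&0.3887\\
 {[0.6,0.9]}&0.015&0.0371&0.0378&0.425&0.3897&0.3918
\end{array}
\]
In each row $[p,q]\subset(\alpha,\beta)$. The first two rows contradict
$N<0.63$. In the last two, $q-p\ge0.41$ and $p\le0.09(q-p)^2$.
\end{proof}

\begin{lemma}\label{lem:scalar}
One has $J(v)^2\le\pi Hv$ on $[0,1]$, and
\begin{equation}\label{eq:scalar}
 J(v)+0.09J(v)^2\le2.523\,v^{2/3}\qquad(0.175\le v\le1).
\end{equation}
\end{lemma}
\begin{proof}
Let $p(v)=vU'(v)/U(v)$. For $v=\Phi(-y)$ with $y>0$,
\[
 p(v)=\frac{y\Phi(-y)}{\varphi(y)}=\int_0^\infty e^{-s-s^2/(2y^2)}\,ds .
\]
So $p$ decreases on $(0,1/2)$, and $p\le0$ on $[1/2,1)$. Also $p(0.2)<0.602$
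and $p(0.25)>0.53$.

At the maximum of $U(v)^2/v$ we have $p=1/2$, hence $v>0.25$ and $y<0.675$.
There $U^2/v=2y\varphi(y)<0.43$, and $0.43\lambda^2<\pi H$.

For $v\ge0.2$, the logarithmic derivative of $J+0.09J^2$ with respect to
$\log v$ is at most $0.602(1+0.18H)/(1+0.09H)<2/3$. It therefore suffices to
prove \eqref{eq:scalar} on $[0.175,0.2]$. Replace $J$ there by its tangent at
$0.2$, whose endpoint values are less than $0.738$ and $0.798$. The left side
becomes convex, with endpoint values less than $0.788$ and $0.856$. The right
side is concave, with endpoint values greater than $0.789$ and $0.862$.
\end{proof}

\subsection{Induction on the dimension}
\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
Let $v=|F|\in(0,1)$. Minkowski's inequality and Lemma~\ref{lem:traces} give
\begin{equation}\label{eq:mink}
 P_*(F)\ge\bigl(H^2N_1^2+N_2^2+\dots+N_n^2\bigr)^{1/2}\ge\sqrt{H^2+n-1}\;N_n .
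\end{equation}
Regard $F$ as a subset of the positive orthant, so that its traces on the
faces $\{x_i=1\}$ count as boundary. Replace $x_1$ by $x_1/H$, reflect in the
coordinate hyperplanes, and apply the Euclidean isoperimetric inequality. The
result is
\begin{equation}\label{eq:orthant}
 P_*(F)+(H+n-1)\alpha_n\ge H^{1/n}c_nv^{1-1/n},\qquad c_n=\tfrac n2\omega_n^{1/n},
\end{equation}
where $\omega_n$ is the volume of the unit ball. We may replace $F$ by $F^*$,
since this changes neither side of \eqref{eq:ordered}.

If $N_1=1$, then $P_*(F)\ge H\ge J(v)$. This covers $n=1$. If $n=2$ and
$N_1<1$, we may assume $\beta_1<1$. Then $F\subset\{x_2<\beta_1\}$ and
$\alpha_2=0$. By \eqref{eq:orthant} and Lemma~\ref{lem:scalar},
$P_*(F)\ge\sqrt{\pi Hv}\ge J(v)$.

Let $n\ge3$ and assume the theorem in dimension $n-1$. By
Lemma~\ref{lem:traces}, Lemma~\ref{lem:slice} applies to $P_*$ with $i=n$ and
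$g=J$. Write $N=N_n$. If $N=0$, take the constant function $J(v)$ in
\eqref{eq:slice}. Otherwise let $\ell=c+hA$ be the chord of $U$ over
$[\alpha_n,\beta_n]$; we may assume $h\ge0$. If Lemma~\ref{lem:gauss} applies,
then \eqref{eq:slice} for $\lambda\ell$ gives
\[
 P_*(F)\ge\lambda\ell(v)+\lambda\max(U-\ell)\ge J(v).
\]

In the remaining case, suppose that $P_*(F)<J(v)$. By \eqref{eq:mink},
\begin{equation}\label{eq:small}
 (H^2+n-1)N^2<J(v)^2\le H^2 .
\end{equation}
In particular $N<H/\sqrt{H^2+2}<0.63$, so Lemma~\ref{lem:rest} gives
$N\ge0.41$ and $\alpha_n\le0.09N^2$. Returning to \eqref{eq:small}, we find
\[
 n\le7,\qquad J(v)>0.743>J(0.175),\qquad (H+n-1)\alpha_n\le0.09J(v)^2 .
\]
Thus $v>0.175$. Now $H^{1/3}c_3>2.523$, and for $n=4,5,6,7$ the numbers
$c_n(0.175)^{1/3-1/n}$ exceed $2.57,\,2.76,\,2.94,\,3.13$. Hence
\eqref{eq:orthant} and \eqref{eq:scalar} give
\[
 P_*(F)\ge2.523\,v^{2/3}-0.09J(v)^2\ge J(v),
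\]
a contradiction.
\end{proof}

\section{Exclusion of low chords of the polygonal profile}

\begin{proposition}\label{prop:chord}
Let $v_0\le v\le1-v_0$ and $0\le\alpha<v<\beta\le1$, with
$(\alpha,\beta)\ne(0,1)$. Suppose that the chord of $j$ over $[\alpha,\beta]$
is at most $0.61$ at $v$. Then there is an affine function $\ell$ with
$0\le\ell\le j$ on $[\alpha,\beta]$ and
\begin{equation}\label{eq:goal}
 \ell(v)+\int_\alpha^\beta f(\ell/j)\,dA>1 .
\end{equation}
\end{proposition}

We shall use the identity
\begin{equation}\label{eq:cake}
 f(z)=\int_0^{\pi/2}\mathbf 1_{\{z<\sin\theta\}}\sin\theta\,d\theta\qquad(z\ge0).
\end{equation}

\subsection{Concavity in the reciprocal slope}
For $0\le a<v_0$ and $h\ge0$ set
\[
 \ell_{a,h}(A)=j(a)+h(A-a),\qquad G_a(h)=\int_a^1f(\ell_{a,h}/j)\,dA,\qquad
 m_a(h)=\ell_{a,h}(v_0)+G_a(h)-1 .
\]

\begin{lemma}\label{lem:interp}
Let $0<h_1<h_2$ and $\ell_{a,h_2}(v_0)\le1$. Then
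\begin{align*}
 m_a(h)&\ge m_a(h_1)-(v_0-a)h_1&&(0\le h\le h_1),\\
 m_a(h)&\ge\min\{m_a(h_1),m_a(h_2)\}-(v_0-a)\bigl(\sqrt{h_2}-\sqrt{h_1}\bigr)^2&&(h_1\le h\le h_2).
\end{align*}
\end{lemma}
\begin{proof}
The first bound holds because $G_a$ is nonincreasing. For the second, we show
that $G_a$ is concave in $\eta=1/h$. Let $\hat\jmath=1$ on $[0,v_0]$ and
$\hat\jmath=j$ on $[v_0,1]$. With $\ell=\ell_{a,h}$,
\[
 G_a(h)=\int_a^1f(\ell/\hat\jmath)\,dA+\int_a^{v_0}\bigl[f(\ell/j)-f(\ell)\bigr]\,dA .
\]
In the second integral $0\le\ell\le j\le1$. The power series of
$u\mapsto f(u/j)-f(u)$ has nonpositive coefficients, so this function is
concave and nonincreasing on $[0,j]$. As $\ell$ is convex in $\eta$, the
second integral is concave in $\eta$.

On $[a,1]$ write $\hat\jmath(A)=\min_r[k_r-\sigma_r(A-a)]$, with $k_r\ge1$
and $\sigma_r\ge0$. The set $\{A>a:\ell<s\hat\jmath\}$ is empty if
$s\le j(a)$. Otherwise its length is
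\[
 \min_r\frac{(sk_r-j(a))\,\eta}{1+s\sigma_r\eta},
\]
which is concave in $\eta$. By \eqref{eq:cake}, so is the first integral.

Now write $1/h=(1-t)/h_1+t/h_2$ and use
\[
 (1-t)h_1+th_2-h=h_1+h_2-\frac{h_1h_2}h-h\le\bigl(\sqrt{h_2}-\sqrt{h_1}\bigr)^2.\qedhere
\]
\end{proof}

Applying Lemma~\ref{lem:interp} to the values in Appendix~\ref{app} gives
\begin{equation}\label{eq:margins}
\begin{array}{c|ccccc}
 a&0&0.03&0.05&0.08&0.10\\\hline
 \text{range of }h&[0.16,1.96]&[0,1.56]&[0,1.1]&[0,0.8]&[0,0.56]\\
 m_a(h)\ge&0.0085&0.0168&0.0170&0.0122&0.0303.
\end{array}
\end{equation}

\subsection{Completion of the exclusion}
\begin{proof}[Proof of Proposition~\ref{prop:chord}]
For $a\le\alpha$, let $\ell_a$ be the chord of $j$ over $[a,\beta]$. By the
symmetry of $j$ we may assume that $\ell_\alpha$ has nonnegative slope. Then
every $\ell_a$ has nonnegative slope, and
\begin{equation}\label{eq:low}
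 j(\alpha)\le0.61,\qquad\alpha<0.15,\qquad\ell_a(v_0)\le\ell_\alpha(v_0)\le0.61 .
\end{equation}
We shall take $\ell$ to be one of the $\ell_a$, so it is enough to prove
\eqref{eq:goal} with $v_0$ in place of $v$.

\smallskip\noindent\emph{Case 1: $\alpha\ge0.03$.}
Choose consecutive terms $a\le\alpha\le a'$ of the sequence
$0.03$, $0.05$, $0.08$, $0.10$, $0.15$, and take $\ell=\ell_a$. By
\eqref{eq:low}, its slope lies in the range listed in \eqref{eq:margins}. The
function $A\mapsto f(j(a)/j(A))$ is concave on $[a,a']$, so
\[
 \int_a^\alpha f(\ell/j)\,dA\le\int_a^{a'}f\Bigl(\frac{j(a)}{j(A)}\Bigr)dA
 \le(a'-a)\,f\Bigl(\frac{j(a)}{j((a+a')/2)}\Bigr).
\]
On the four intervals the right side is less than
$0.0125$, $0.0167$, $0.0083$, $0.0254$. Each number is less than the
corresponding entry of \eqref{eq:margins}, which proves \eqref{eq:goal}.

\smallskip\noindent\emph{Case 2: $\alpha<0.03$ and $\beta<0.97$.}
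Put $a=0.03$ and take $\ell=\ell_\alpha=(1-t)\ell_0+t\ell_a$, where
$0\le t<1$. By \eqref{eq:low}, the slope $j(\beta)/\beta$ of $\ell_0$ lies in
$[0.18,1.75]$, and $\beta>0.57$. The slope of $\ell_a$ therefore lies in
$[0,1.52]$. So \eqref{eq:margins} applies to both chords, and we may assume
$t>0$.

On $[a,\beta]$, concavity of $f$ on $[0,1]$ gives
$f(\ell/j)\ge(1-t)f(\ell_0/j)+tf(\ell_a/j)$. We estimate the error in this
inequality at $A=ax$, $0<x<1$. Put $d=j(a)-\ell_0(a)$ and
$\kappa=\beta/(\beta-a)<1.056$. There $j-\ell_0\ge xd$ and
$0\le\ell-\ell_0\le\kappa td$. Hence
$j-\ell\ge(1-\kappa t/x)(j-\ell_0)$, and
\[
 f(\ell/j)\ge f(\ell_0/j)\sqrt{(1-\kappa t/x)_+}\,.
\]
It follows that
\begin{align*}
 \int_0^a\bigl[(1-t)f(\ell_0/j)-f(\ell/j)\bigr]dA
 &\le a\int_0^\infty\Bigl(1-t-\sqrt{(1-\kappa t/x)_+}\Bigr)_+dx\\
 &=a\int_0^{1-t}\frac{\kappa t}{1-z^2}\,dz
 \le\kappa a\sqrt{t(1-t)/2}\,.
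\end{align*}
The last step uses $\operatorname{artanh}u\le u/\sqrt{1-u^2}$. Since
$f(\ell/j)=0$ on $(0,\alpha)$,
\[
 \ell(v_0)+\int_\alpha^\beta f(\ell/j)\,dA-1
 \ge0.0085(1-t)+0.0168\,t-0.0225\sqrt{t(1-t)} .
\]
This is positive because $2\sqrt{0.0085\cdot0.0168}>0.0238$.

\smallskip\noindent\emph{Case 3: $\beta\ge0.97$.}
Take $\ell=\ell_\alpha$ and put $x=\ell(v_0)$. Then $x>0$, since
$(\alpha,\beta)\ne(0,1)$, and $\ell\le j(0.97)=0.18$ on $[\alpha,\beta]$. For
$0<s\le1$ let $W=W(s)$ be the length of the interval $\{\ell<sj\}$. We bound
$s(1-W)$.

If $s\le x$, then $s(1-W)\le x$. If $s>x$, the interval has the form
$(p,1-q)$, it contains $v_0$, and $\ell/s$ is the chord of $j$ over it. When
$q>v_0$ we have $j(1-q)=1$ and $j(p)\ge p/v_0$, so
\[
 1-\frac xs\le\frac{(1-q-v_0)(v_0-p)}{v_0W}\le\frac W{4v_0}\le W .
\]
Again $s(1-W)\le x$. When $q\le v_0$ we have $p\le q$ and
$j(p)\ge p\,j(q)/q$, so
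\[
 \frac xs\ge\frac{j(q)}q\cdot\frac{(0.65-q)p+(0.35-p)q}{1-p-q}
 \ge\frac{v_0\,j(q)}q\,(p+q).
\]
The last inequality is $0.3p-2pq+0.35(p+q)^2\ge0.3p(1-2q)\ge0$. Thus
\[
 s(1-W)\le x\,r(q),\qquad r(q)=\frac q{v_0\,j(q)}\le1 .
\]
The function $r$ is nondecreasing, with $r(0.05)<0.511$, $r(0.1)<0.608$ and
$r(0.15)<0.692$. If $s>0.18$, then $q\le v_0$ and $j(q)\le0.18/s$. Put
\[
 \theta_1=\arcsin\tfrac{18}{28}<0.6983,\qquad
 \theta_2=\arcsin\tfrac{18}{47}<0.3931,\qquad
 \theta_3=\arcsin\tfrac{18}{62}<0.2946 .
\]
By \eqref{eq:cake},
\begin{align*}
 1-\int_\alpha^\beta f(\ell/j)\,dA&=\int_0^{\pi/2}\bigl(1-W(\sin\theta)\bigr)\sin\theta\,d\theta\\
 &\le x\bigl[0.511(\tfrac\pi2-\theta_1)+0.608(\theta_1-\theta_2)+0.692(\theta_2-\theta_3)+\theta_3\bigr]
 <0.995\,x .
\end{align*}
This proves \eqref{eq:goal}.
\end{proof}

\section{The profile and all equality cases}

\subsection{The cube}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
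The case $n=1$ is immediate. Let $n\ge2$, assume $I_{n-1}\ge j$, and fix
$v\in[v_0,1-v_0]$.

\smallskip\noindent\emph{Step 1: if $E\in\mathcal M_v$ and $M_i(E)\ge0.39$ for
some $i$, then $E$ is a slab.}
By Lemma~\ref{lem:order}, $F=S_iE$ is a minimizer with the same $M_i$. By
\eqref{eq:two-ends}, the chord of $j$ over the interval $[\alpha_i,\beta_i]$
of $F$ is at most $P(F)-M_i\le0.61$ at $v$. If $(\alpha_i,\beta_i)\ne(0,1)$,
Proposition~\ref{prop:chord} and Lemma~\ref{lem:slice} give $P(F)>1$, which is
impossible. Hence $N_i(F)=1\ge P(F)$, and so $M_i(F)=P(F)=1$. Then
$M_i(E)=P(E)=1$ as well. Thus $\chi_E$ depends only on $x_i$ and has exactly
one jump.

\smallskip\noindent\emph{Step 2: every $E\in\mathcal M_v$ is a slab.}
By Step 1, the minimizers that are not slabs form the set
\[
 \mathcal N=\{E\in\mathcal M_v:\max_iM_i(E)\le0.39\}.
\]
It is closed by Lemma~\ref{lem:order}. If $S_iE$ or $R_{ik}E$ is a slab, the
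same lemma gives $\max_lM_l(E)\ge1/2$. So $\mathcal N$ is invariant under all
the operations. If it were nonempty, it would contain an ordered set $F$.
Theorem~\ref{thm:ordered} and Cauchy--Schwarz would then give
\[
 J(v_0)^2\le P_*(F)^2\le P(F)\bigl[P(F)+(H^2-1)M_1(F)\bigr]\le1+0.39(H^2-1).
\]
But $U(v_0)>0.37039$ and $H^2<1.29274$. The left side exceeds $1.1143$ and the
right side is less than $1.1142$. Hence $\mathcal N=\varnothing$ and
$I_n(v)=1$.

\smallskip\noindent\emph{Step 3: $I_n\ge j$.}
By concavity and symmetry it suffices to check the vertices in \eqref{eq:j}. We
go from right to left, starting from $I_n(v_0)=1$. Let $0<w<w'$ be consecutive
vertices, let $\sigma$ be the slope of $j$ between them, and suppose
$I_n(w')\ge j(w')$ but $I_n(w)<j(w)$. Then $I_n'(w+)\ge\sigma$. By
Lemma~\ref{lem:order} there is an ordered $F\in\mathcal M_w$.
Theorem~\ref{thm:ordered} and \eqref{eq:one-end} give
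\[
 J(w)\le P(F)+\tfrac12(H^2-1)M_1(F)\le B(w):=j(w)+0.1464\,\bigl(j(w)-w\sigma\bigr).
\]
This contradicts the bounds
\[
\begin{array}{c|ccccc}
 w&0.25&0.15&0.10&0.05&0.02\\\hline
 B(w)<&0.9045&0.6625&0.4949&0.2932&0.1344\\
 J(w)>&0.9056&0.6644&0.5001&0.2939&0.1379.
\end{array}
\]
The induction is complete.
\end{proof}

\subsection{Flat tori}
\begin{proof}[Proof of Corollary~\ref{cor:tori}]
The closed geodesics parallel to $b_1$ make $T$ a circle bundle over
$T'=b_1^\perp/\Lambda'$, where $\Lambda'$ is the projection of $\Lambda$. Over
a small open subset of $T'$, the bundle is a Riemannian product with
$\R/a_1\mathbb Z$. Replace each fibre of a set $E\subset T$ by the arc of the
same length centred at $0$. This gives a subset of
$(\R/a_1\mathbb Z)\times T'$ of the same volume. Steiner's inequality is local
in the base, so the perimeter does not increase. Repeating the construction in
the factor $T'$, we obtain
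\[
 \mathcal I_T\ge\mathcal I_{T_0},\qquad T_0=\prod_i\R/a_i\mathbb Z .
\]
By reflection \cite[Remark 2.4]{Milman} and scaling, the problem in $T_0$ is
equivalent to the relative problem in the box $B=\prod_i(0,a_i)$.

(i) The image in $B$ of a set $E\subset Q_n$ has relative perimeter
$|B|P_t(E)$, with $t_i=a_i^{-2}$. This is at least $a_1\cdots a_{n-1}P(E)$, so
Theorem~\ref{thm:main} gives the lower bound. It is attained in $T$ by the
region between two flat tori parallel to $b_1,\dots,b_{n-1}$.

(ii) In $B$ the required lower bound is the concave function
\[
 m(V)=\min\{(9\pi/2)^{1/3}V^{2/3},\sqrt{\pi a_1V},a_1a_2\}.
\]
By \cite[Corollary 1.3]{DLL}, $m$ is the profile of
$B'=(0,a_1)\times(0,a_2)^2$ up to half its volume. Let $E\subset B$ have
volume $V\le a_1a_2^2/\pi$, and compress it in the third direction. Every
subset of $B'$ of volume $V'\le V$ has relative perimeter at least
$V'm(V)/V$. Apply this to $E\cap B'$. Apply it also to the product of
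$(0,a_2)$ with each section of $E$ at a height greater than $a_2$; such a
section has area at most $V/a_2$. Integrating over these sections and adding,
we find that $E$ has relative perimeter at least $m(V)$. For larger volumes
$m$ is constant, while the profile of $B$ is nondecreasing up to $|B|/2$.

The bound is attained in $T$ by balls of radius at most $a_1/3$, tubes of
radius at most $a_2/\pi$ about a geodesic parallel to $b_1$, and slabs. These
are embedded, since nonzero vectors of $\Lambda$ and $\Lambda'$ have length at
least $a_1$ and $a_2$, respectively.
\end{proof}

\appendix
\section{Numerical bounds for the chord integrals}\label{app}
Each $G_a(h)$ is a finite sum of elementary integrals. Where $j=1$, a
primitive of $f(\ell)$ is $(\arcsin\ell+\ell\sqrt{1-\ell^2})/(2h)$. Where $j$
has slope $\sigma\ne0$ and $\ell<j$, write $\ell=qj+r$ and $D=j^2-\ell^2$.
Differentiation shows that
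\[
 \int f(\ell/j)\,dA=\frac1\sigma\Bigl[\sqrt D-r\arccos\frac\ell j-qrZ\Bigr],
\]
where
\[
 Z=\frac{\log\bigl(j-q\ell+\sqrt{(1-q^2)D}\bigr)}{\sqrt{1-q^2}}\quad(|q|<1),\qquad
 Z=\frac1{\sqrt{q^2-1}}\arccos\frac{j-q\ell}{|r|}\quad(|q|>1).
\]
The case $|q|=1$ does not occur below. The lower bounds used for
\eqref{eq:margins} are as follows.
\[
\begin{array}{l|c|cccccccccc}
 a=0&\sqrt h&0.4&0.5&0.6&0.7&0.8&0.9&1&1.1&1.2&1.4\\
 &10^3m_a>&12&14&15&15&15&14&17&22&32&64\\\hline
 a=0.03&\sqrt h&0.3&0.5&0.7&0.85&1&1.1&1.25\\
 &10^3m_a>&64&55&41&30&24&24&24\\\hline
 a=0.05&\sqrt h&0.4&0.7&0.9&1&1.05\\
 &10^3m_a>&74&46&29&22&20\\\hline
 a=0.08&\sqrt h&0.4&0.7&0.9\\
 &10^3m_a>&80&45&23\\\hline
 a=0.10&\sqrt h&0.4&0.6&0.75\\
 &10^3m_a>&80&55&36
\end{array}
\]
For example, let $a=0.05$ and $h=0.81$, so that $\ell(v_0)=0.523$. The six
pieces of $j$ above $\ell$ contribute more than
\[
 0.0276,\quad0.0388,\quad0.0833,\quad0.0851,\quad0.2276,\quad0.0440 .
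\]
Hence $m_{0.05}(0.81)>0.523+0.5064-1>0.029$.

\end{document}
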